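\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rep}{\underline{\mathrm{Rep}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

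\title{Uniform convergence of characters of symmetric groups to spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the law of an irreducible character of $S_n$ is approximated, uniformly in the character, by a spectral measure coming from the Deligne--Knop category $\Rep(S_t)$ or by its symmetrization. The largest error in total variation has exact order $n^{-\delta}(\log n)^{-3/2}$, where $\delta=0.086\ldots$ The proof rests on a sharp bound for the proportion of permutations where a character does not vanish. We also determine which simple objects of $\Rep(S_t)$ have a unique spectral measure.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible character of a finite group has mean square one, but this says little about the distribution of its values. For symmetric groups, Forey, Fres\'an and Kowalski~\cite{ffk} described some of these distributions in terms of the category $\Rep(S_t)$ of Deligne~\cite{deligne} and Knop~\cite{knop}. This is a semisimple tensor category over $\Cc(t)$, whose simple objects $x_{\lambda,t}$ are self-dual and indexed by the partitions $\lambda$ of all integers $m\geq0$.

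\begin{definition}[Spectral measure; \cite{ffk}]
A \emph{spectral measure} of an object $M$ of $\Rep(S_t)$ is a positive measure $\mu$ on $\Rr$ such that, for all integers $a\geq 0$,
\[
\int_{\Rr}x^a\,d\mu(x)=\dim_{\Cc(t)}\Hom(1_t,M^{\otimes a}).
\]
\end{definition}

Measures on $\Cc$ are allowed in~\cite{ffk}, but self-duality forces $\int|z-\bar z|^2d\mu=0$, so nothing is lost here.

Let $X_n$ be a uniformly distributed element of $S_n$, and let $\chi^\Lambda$ be the irreducible character attached to a partition $\Lambda$ of $n$. For a partition $\lambda$ of $m$ and $n\geq m+\lambda_1$, put $\chi_{\lambda,n}=\chi^{(n-m,\lambda_1,\lambda_2,\ldots)}$. The main new theorem of~\cite{ffk} (Theorem~1.5 there) states that, for \emph{fixed} $\lambda$, the random variables $\chi_{\lambda,n}(X_n)$ converge in law to a spectral measure $\mu_\lambda$ of $x_{\lambda,t}$. We will remove the restriction that $\lambda$ be fixed.

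\begin{definition}[Level]
The \emph{level} of $\chi=\chi^\Lambda$ is $m=n-\max(\Lambda_1,\Lambda'_1)$, where $\Lambda'$ is the conjugate partition. There is then a partition $\lambda$ of $m$ such that $\chi=\chi_{\lambda,n}$ or $\chi=\sgn\cdot\chi_{\lambda,n}$. We set $\mu_\chi=\mu_\lambda$ in the first case. In the second, we set $\mu_\chi=\mu_\lambda^{\pm}$, the average of $\mu_\lambda$ and its image under $x\mapsto-x$. If both cases occur, either choice is allowed.
\end{definition}

Note that $\chi_{\lambda,n}$ has level $|\lambda|$ as soon as $n>2|\lambda|$. Our estimates involve the function
\[
\psi(x)=\frac{1}{(1+x)^{\delta}(1+\log(1+x))^{3/2}},\qquad
\delta=1-\frac{1+\log\log2}{\log2}=0.086\ldots,
\]
familiar from the multiplication table problem~\cite{ford}. The first main result applies to every irreducible character.

\begin{theorem}\label{th-main}
There is an absolute constant $C$ such that every irreducible character $\chi$ of $S_n$ of level $m\geq1$ satisfies
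\begin{equation}\label{eq-main}
\dtv(\chi(X_n),\mu_\chi)\ll\psi(m)\Bigl(\frac{Cm}{n}\Bigr)^{n/m}.
\end{equation}
Moreover, for all large $n$, the maximum over all irreducible characters of $S_n$ satisfies
\begin{equation}\label{eq-max}
\max_\chi\ \dtv(\chi(X_n),\mu_\chi)\asymp n^{-\delta}(\log n)^{-3/2}.
\end{equation}
\end{theorem}

A bound decaying like the last factor of~\eqref{eq-main} follows from the Poisson approximation of short cycles by Arratia and Tavar\'e~\cite{at}. It gives no information when $m$ is comparable to $n$. The factor $\psi(m)$ comes from the second main result.

\begin{theorem}\label{th-zeros}
There is an absolute constant $c_0>0$ with the following property. If $\Lambda$ is a partition of $n$ with $d$ diagonal cells, and $\chi^\Lambda$ has level $r$, then
\begin{equation}\label{eq-zeros}
\proba(\chi^\Lambda(X_n)\neq0)\ll e^{-c_0d}\,\psi(r).
\end{equation}
Conversely, $\proba(\chi^{(n-r,r)}(X_n)\neq0)\gg\psi(r)$ uniformly for $1\leq r\leq n/2$.
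\end{theorem}

Miller~\cite{miller} proved that a \emph{random} irreducible character vanishes at $X_n$ with probability tending to one. The closest work on individual characters that we know is that of Guo~\cite[Th.\,C]{guo}. It identifies the limit law for $\chi_{\lambda,n}$ and $\sgn\cdot\chi_{\lambda,n}$ with $\lambda$ fixed, and shows that the limit is the Dirac mass $\delta_0$ when $\Lambda_1+\Lambda'_1=o(n)$. We can now treat all sequences of irreducible characters.

\begin{corollary}
For each $n$, let $\chi_n$ be an irreducible character of $S_n$. Then $\chi_n(X_n)$ tends to $0$ in probability if and only if the level of $\chi_n$ tends to infinity. The probability measures that arise as limits in law of subsequences of such sequences are exactly $\delta_0$, the $\mu_\lambda$ and the $\mu_\lambda^\pm$.
\end{corollary}

\begin{proof}
Where the level tends to infinity, Theorem~\ref{th-zeros} gives the limit $\delta_0$. A subsequence of bounded level has a further subsequence along which $\mu_{\chi_n}$ is a fixed measure $\mu_\lambda$ or $\mu_\lambda^\pm$, and this is its limit by Theorem~\ref{th-main}. Finally $\mu_\lambda\neq\delta_0$, since its second moment is $1$.
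\end{proof}

The second moment of $\chi_n(X_n)$ is always $1$, so convergence to $\delta_0$ is out of reach of the method of moments. Our main input is instead the estimate of Eberhard, Ford and Green~\cite{efg} for permutations with an invariant set of given size. It sharpened a bound of \L uczak and Pyber~\cite{lp}, and Green and Sawhney~\cite{gs} have since obtained an asymptotic formula in the limit $n\to+\infty$. For partitions with two rows, \eqref{eq-zeros} is an immediate consequence of~\cite{efg}; the point is that it holds for every shape.

It is observed in~\cite{ffk} that spectral measures need not be unique. Our last result decides when the limit $\mu_\lambda$ is \emph{the} spectral measure of $x_{\lambda,t}$.

\begin{theorem}\label{th-unique}
The object $x_{\lambda,t}$ has a unique spectral measure if and only if $|\lambda|\leq2$. If $|\lambda|\geq3$, it has infinitely many spectral measures supported on $\Zz$.
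\end{theorem}

\subsection*{Conventions}
Implied constants are absolute, except in Section~\ref{sec-unique}, where they may depend on $\lambda$. We write $\dtv(\alpha,\beta)=\sup_A|\alpha(A)-\beta(A)|$, identifying a random variable with its law, and $H_m=1+\cdots+1/m$, so that $m\leq e^{H_m}\leq em$. A partition $\rho$ is viewed as a family of parts, and $1/z_\rho$ is the probability that $X_{|\rho|}$ has cycle type $\rho$. We have $z_{\rho\cup\tau}\geq z_\rho z_\tau$, with equality if $\rho$ and $\tau$ have no common part. The function $\psi$ is decreasing, and for $A\geq 1$ and integers $k\geq 1$ it satisfies
\begin{equation}\label{eq-psi}
\psi(x)\leq A^2\psi(y)\quad\text{if }1+y\leq A(1+x),\qquad\qquad\sum_{0\leq j<k}\psi(j)\ll k\psi(k).
\end{equation}

\section{Character polynomials and uniqueness of spectral measures}\label{sec-unique}

Let $\lambda$ be a partition of $m$. With the usual notation for symmetric functions, its \emph{character polynomial} is the integer-valued function on partitions $\rho$ given by
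\[
q_\lambda(\rho)=\Bigl\langle s_\lambda,\ \sum_{k\geq0}(-1)^ke_k\cdot\prod_{c\in\rho}(1+p_c)\Bigr\rangle.
\]
We will use the following properties.
\begin{itemize}
\item[(a)] It is a polynomial in the multiplicities $\ell_1,\ldots,\ell_m$ of $1,\ldots,m$ in $\rho$. Its degree is at most $m$ when $\ell_j$ has weight $j$, and the coefficient of $\ell_1^m$ is $\chi^\lambda(1)/m!>0$.
\item[(b)] If $\sigma\in S_n$ has cycle type $\rho$ and $n\geq m+\lambda_1$, then $\chi_{\lambda,n}(\sigma)=q_\lambda(\rho)$.
\item[(c)] We have $q_\lambda(\rho\cup(j))=q_\lambda(\rho)+\sum_\nu\pm q_\nu(\rho)$, where $\nu$ runs over the partitions obtained from $\lambda$ by removing a rim hook of length $j$.
\end{itemize}
Here (a) is read off from the definition, (b) is~\cite[Ex.\,I.7.14]{macdonald}, and (c) is the Murnaghan--Nakayama rule applied to the factor $1+p_j$.

Let $Z_1,\ldots,Z_m$ be independent Poisson variables with means $1,\ldots,1/m$, and let $Z$ be the random partition with $Z_j$ parts equal to $j$. Thus $\proba(Z=\rho)=e^{-H_m}/z_\rho$ if all parts of $\rho$ are at most $m$. By~\cite[\S\,4]{ffk}, the measure $\mu_\lambda$ is the law of $q_\lambda(Z)$. Theorem~\ref{th-unique} therefore asks when this law is determined by its moments.

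\begin{proof}[Proof of Theorem~\ref{th-unique} for $m\leq2$]
The variable $Y=q_\lambda(Z)$ is one of
\[
1,\qquad Z_1-1,\qquad \tfrac12Z_1(Z_1-3)+Z_2,\qquad\tfrac12(Z_1-1)(Z_1-2)-Z_2.
\]
Hence $e^{s\sqrt{|Y|}}$ and $e^{-sY}$ are integrable for all $s>0$. Let $\nu$ be a measure with the same moments as $\mu_\lambda$. The function $\cosh(s\sqrt{|x|})+\cos(s\sqrt{|x|})$ is a power series in $x^2$ with non-negative coefficients, so $\cosh(s\sqrt{|x|})$ is $\nu$-integrable. We may then integrate term by term the entire function $\cos(s\sqrt x)$ of $x$, and obtain
\[
\int\cos(s\sqrt x)\,d\nu(x)=\int\cos(s\sqrt x)\,d\mu_\lambda(x)\qquad(s\in\Rr).
\]
The integrand is at least $-1$ for all real $x$. By Tonelli's theorem, we can average over $s$ against a centered gaussian of variance $2v$. This gives $\int e^{-vx}d\nu=\int e^{-vx}d\mu_\lambda<+\infty$ for all $v>0$, whence $\nu=\mu_\lambda$.
\end{proof}

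For $m\geq 3$, we perturb $\mu_\lambda$ by the residues of the inverse of a canonical product. This is a classical device in the moment problem (see~\cite{bs}).

\begin{proof}[Proof of Theorem~\ref{th-unique} for $m\geq3$]
Let $h\geq2$ be the largest hook length of $\lambda$, and let $Q(k,l)$ be the value of $q_\lambda$ at the partition with $k$ parts $1$ and $l$ parts $h$. By (a), the polynomial $Q(k,0)$ has degree $m$ and positive leading coefficient, and
\[
Q(k,l)=Q(k,0)+O(k^{m-2}l)\qquad(0\leq l\leq k).
\]
There is only one rim hook of length $h$, so (c) and (a) show that $Q(k,1)\neq Q(k,0)$ for large $k$. The polynomial $Q(k,\cdot)$ is then non-constant of degree at most $m$. We can therefore choose a set $\Xi_k$ of $\lfloor k^{1/4}\rfloor$ distinct integers of the form $Q(k,l)$ with $0\leq l\leq mk^{1/4}$.

Fix $k_0$ large enough. For distinct $j,k\geq k_0$, and $x\in\Xi_k$, $y\in\Xi_j$, we have
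\begin{equation}\label{eq-cluster}
x\asymp k^m,\qquad \frac{x-y}{k^m-j^m}\asymp1,\qquad \mu_\lambda(\{x\})\geq\exp(-O(k\log k)).
\end{equation}
Let $\Xi$ be the union of the $\Xi_k$ for $k\geq k_0$, and let $F(z)=\prod_{y\in\Xi}(1-z/y)$, which is a convergent product. For $x\in\Xi_k$, we have
\[
\log|F'(x)|=-\log x+\sum_{y\neq x}\log|1-x/y|.
\]
The terms with $y\in\Xi_k$ contribute $O(k^{1/4}\log k)$, since they involve distinct integers. For $y\in\Xi_j$ with $j\neq k$, the summand is $\log|1-(k/j)^m|+O(1)$ by~\eqref{eq-cluster}, and it is $O((k/j)^m)$ if $j\geq2k$. Hence the ranges $j<\varepsilon k$, $0<|j-k|<\varepsilon k$ and $j>k/\varepsilon$ contribute $O(\varepsilon^{1/2}k^{5/4})$. Outside these ranges, the error $O(1)$ tends to $0$ as $k\to+\infty$, and we have a Riemann sum. It follows that $\log|F'(x)|=(\beta+o(1))k^{5/4}$, uniformly in $x\in\Xi_k$, where
\[
\beta=\int_0^\infty s^{1/4}\log|1-s^{-m}|\,ds=\frac{4\pi}{5}\cot\frac{5\pi}{4m}.
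\]
Since $m\geq3$, we have $\beta>0$. By~\eqref{eq-cluster}, the non-zero real measure $\omega=\sum_{x\in\Xi}\delta_x/F'(x)$ thus satisfies $|\omega|\ll\mu_\lambda$.

Let $F_N$ be the product of the factors of $F$ with $y\leq N$. By Lagrange interpolation, the sum of $x^a/F_N'(x)$ over the roots of $F_N$ vanishes if $0\leq a\leq\deg F_N-2$. Moreover, $|F_N'(x)|\geq|F'(x)|$ at these roots, because the omitted factors lie between $0$ and $1$. By dominated convergence, all moments of $\omega$ vanish. Therefore $\mu_\lambda+\varepsilon\omega$ is a spectral measure of $x_{\lambda,t}$ for every small enough $\varepsilon$.
\end{proof}

\section{Invariant sets and zeros of characters}

This section proves~\eqref{eq-zeros}. Let $\iota(n,k)$ be the probability that $X_n$ has an invariant set of size $k$, that is, that some subfamily of its cycle lengths has sum $k$. The theorem of Eberhard, Ford and Green~\cite[Th.\,1.1]{efg}, together with the trivial cases $k=0$ and $k=n$, gives
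\begin{equation}\label{eq-efg}
\iota(n,k)\asymp\psi(\min(k,n-k))\qquad(0\leq k\leq n).
\end{equation}

For a class function $f$ on $S_n$, put $\|f\|_0=\proba(f(X_n)\neq0)$. This quantity is subadditive. For class functions $f$ on $S_a$ and $g$ on $S_b$, the induction product is the class function on $S_{a+b}$ given by
\[
(f*g)(\sigma)=\sum_Tf(\sigma|_T)\,g(\sigma|_{T^c}),
\]
where $T$ runs over the $\sigma$-invariant sets of size $a$.

\begin{lemma}\label{lm-product}
We have $\|f*g\|_0\leq\|f\|_0\|g\|_0$ and $\|f*g\|_0\ll\psi(\min(a,b))$.
\end{lemma}

\begin{proof}
Each of the $\binom{a+b}{a}$ sets $T$ of size $a$ is invariant with probability $\binom{a+b}a^{-1}$. Conditionally on this, the two restrictions are uniform and independent. The union bound gives the first inequality. The second follows from~\eqref{eq-efg}, since the sum is empty if there is no such invariant set.
\end{proof}

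\subsection{Hooks}
We use Frobenius notation, so that $(a|b)$ is the partition $(a+1,1^b)$. Its character is that of the $b$-th exterior power of the standard representation of dimension $n-1=a+b$. For $\sigma$ of cycle type $\rho$, we thus have
\begin{equation}\label{eq-hook}
\sum_{b=0}^{n-1}\chi^{(n-1-b|b)}(\sigma)(-x)^b=\frac1{1-x}\prod_{c\in\rho}(1-x^c).
\end{equation}
Because of the denominator, a hook character may be non-zero at a permutation with no invariant set of size $b$. We will create such a set by breaking up the shortest cycle.

\begin{proposition}\label{pr-hook}
For all $a,b\geq0$, we have $\|\chi^{(a|b)}\|_0\ll\psi(\min(a,b))$.
\end{proposition}

\begin{proof}
Let $n=a+b+1$. By~\eqref{eq-efg}, it suffices to prove that $\|\chi^{(a|b)}\|_0\ll\iota(n,b)$.

Suppose that $\chi^{(a|b)}$ is non-zero at the cycle type $(c)\cup\tau$, where all parts of $\tau$ are at least $c$. In~\eqref{eq-hook}, replace $(1-x^c)/(1-x)$ by $1+\cdots+x^{c-1}$. We see that some subfamily of $\tau$ has sum $b-u$, for some $u$ with $0\leq u<c$. The cycle types for which one can take $u=0$ have total probability at most $\iota(n,b)$.

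For each remaining pair $(c,\tau)$, fix an admissible $u$, so that $1\leq u<c$. Let $\kappa$ run over the partitions of $c$ having a subfamily with sum $u$. All parts of $\kappa$ are less than $c$, so $z_{\kappa\cup\tau}=z_\kappa z_\tau$. Moreover $\sum_\kappa 1/z_\kappa=\iota(c,u)\gg c^{-1/2}$, by the lower bound in~\eqref{eq-efg}. Hence
\[
\frac1{z_{(c)\cup\tau}}\leq\frac1{cz_\tau}\ll\frac1{\sqrt c}\sum_\kappa\frac1{z_{\kappa\cup\tau}}.
\]
Each $\rho=\kappa\cup\tau$ is a partition of $n$ having a subfamily with sum $b$. The pair $(\rho,c)$ determines $\kappa$ and $\tau$, and $c$ belongs to the set
\[
\mathscr C(\rho)=\{c\geq2\mid\text{the parts of $\rho$ less than $c$ have sum $c$}\}.
\]
If $c<c'$ both lie in $\mathscr C(\rho)$, then $\rho$ has a part in $[c,c')$, which implies $c'\geq2c$. Thus $\sum_{c\in\mathscr C(\rho)}c^{-1/2}\ll1$. Summing over $\rho$, we find that the remaining pairs contribute $O(\iota(n,b))$.
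\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{th-zeros}}
Write $\Lambda=(a_1,\ldots,a_d\,|\,b_1,\ldots,b_d)$. Conjugation multiplies $\chi^\Lambda$ by the sign, so we may assume that $a_1\geq b_1$. Then
\[
r=n-a_1-1=\sum_{i\geq2}(a_i+1)+\sum_{j\geq1}b_j.
\]
The case $d=1$ is Proposition~\ref{pr-hook}, so let $d\geq2$. Setting $y=\max(a_2,b_1)$, we have $1+r\leq2d(1+y)$, and hence $\psi(y)\leq4d^2\psi(r)$ by~\eqref{eq-psi}.

Giambelli's formula~\cite[Ex.\,I.3.9]{macdonald} states that
\begin{equation}\label{eq-giambelli}
\chi^\Lambda=\det\bigl(\chi^{(a_i|b_j)}\bigr)_{1\leq i,j\leq d},
\end{equation}
where the determinant is computed with the product $*$. (It is also used to pass from hooks to general shapes, for compact Lie groups, in~\cite[\S\,5]{lie}.) By the same formula, every $k\times k$ minor is the irreducible character of a partition with $k$ diagonal cells. Let $E(k)\leq1$ be the supremum of $\|\chi\|_0$ over the irreducible characters, of all symmetric groups, whose partitions have at least $k$ diagonal cells. We claim that
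\begin{equation}\label{eq-recursion}
\|\chi^\Lambda\|_0\ll d^2\psi(y)E(d-2)\ll d^4\psi(r)E(d-2).
\end{equation}

If $y=a_2$, we expand~\eqref{eq-giambelli} along the first two rows. We get at most $d^2$ terms of the form $\pm\chi^{(a_1|b_j)}*\chi^{(a_2|b_k)}*\xi$, where $\xi$ is a minor of size $d-2$. Both hooks have more than $y$ cells. The second inequality of Lemma~\ref{lm-product}, applied to the product of the two hooks, and then the first, show that each term contributes $O(\psi(y)E(d-2))$.

If $y=b_1$, we expand along the first row and the first column. The terms $\pm\chi^{(a_1|b_j)}*\chi^{(a_i|b_1)}*\xi$ with $i,j\geq2$ are bounded in the same way. The only other term is the product of $\chi^{(a_1|b_1)}$ with a minor of size $d-1$. It contributes $O(\psi(y)E(d-1))$, by Proposition~\ref{pr-hook} and Lemma~\ref{lm-product}. This proves~\eqref{eq-recursion}.

It remains to show that $E(k)$ decays exponentially. If $\chi^\Lambda(\sigma)\neq0$, then one of the $d!$ terms of~\eqref{eq-giambelli} is non-zero at $\sigma$. Its factors from the rows $2,\ldots,d$ give $d-1$ disjoint non-empty invariant sets, each of size at most $r$. So $\sigma$ has at least $d-1$ cycles of length at most $r$. The expected number of ordered tuples of distinct cycles with lengths $j_1,\ldots,j_{d-1}$ is at most $1/(j_1\cdots j_{d-1})$, so that
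\[
\|\chi^\Lambda\|_0\leq\frac{H_r^{d-1}}{(d-1)!}.
\]
If $H_r\leq(d-1)/(2e)$, this is at most $2^{1-d}$. Otherwise $r\gg e^{d/(2e)}$, and~\eqref{eq-recursion} with the trivial bound $E(d-2)\leq1$ gives $\|\chi^\Lambda\|_0\ll d^4e^{-\delta d/(2e)}$. As $\Lambda$ was arbitrary, we conclude that $E(k)\ll e^{-\delta k/6}$. Inserting this in~\eqref{eq-recursion} proves~\eqref{eq-zeros}.\qed

\section{Proof of the upper bounds in Theorem~\ref{th-main}}

Fix $m\geq1$, and call a cycle or a part \emph{short} if its length is at most $m$. There are two steps:
\begin{itemize}
\item We compare the joint law of the short cycles and the sign of $X_n$ with its limit.
\item We bound the weight of the configurations of short cycles, of given total length, on which $q_\lambda$ does not vanish.
\end{itemize}
In this section, we put $j!=1$ for $j<0$.

For $k\geq0$, let $f(k)$ be the probability that $X_k$ has no short cycle, and let $g(k)$ be the expectation of $\sgn(X_k)$ times the indicator of this event. Put $f(k)=g(k)=0$ for $k<0$. Estimates like the next one are classical (compare~\cite{at}), but we include a proof.

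\begin{lemma}\label{lm-rough}
For every integer $k\neq0$, we have
\[
|f(k)-e^{-H_m}|+|g(k)|\ll\frac{1}{m\,(\lfloor k/m\rfloor-2)!}.
\]
\end{lemma}

\begin{proof}
If $k\leq m$, then $f(k)=g(k)=0$ and the bound is clear. Assume that $k>m$.

Conditioning on the cycle through $1$ gives $kf(k)=\sum_{i<k-m}f(i)$. The differences $\Delta_k=f(k)-f(k-1)$ therefore satisfy $k\Delta_k=-(\Delta_{k-1}+\cdots+\Delta_{k-m})$. Since $f(k)=1/k$ for $m<k\leq2m+1$, induction on $k$ shows that
\[
|\Delta_k|\leq\frac1{m^2j!}\qquad\text{for }jm+2\leq k\leq(j+1)m+1,\quad j\geq1.
\]
As $f(k)$ tends to $e^{-H_m}$, summing the differences beyond $k$ gives the bound for $f$.

Let $s(k)$ be the probability that all cycles of $X_k$ are short. From $ks(k)=s(k-1)+\cdots+s(k-m)$, we get $s(k)\leq1/\lfloor k/m\rfloor!$. The exponential formula gives
\[
\sum_k(-1)^kg(k)z^k=\exp\Bigl(-\sum_{j>m}\frac{z^j}{j}\Bigr)=(1-z)\sum_ks(k)z^k.
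\]
The derivative of this series is $-z^m\sum_k s(k)z^k$. Hence $|g(k)|=s(k-m-1)/k$, which gives the bound for $g$.
\end{proof}

For a partition $\nu$ with $|\nu|\leq m$, let $A_k(\nu)$ be the sum of $1/z_\rho$ over the partitions $\rho$ of $k$ with only short parts and with $q_\nu(\rho)\neq0$.

\begin{lemma}\label{lm-smooth}
There is an absolute constant $C_1\geq1$ such that, for every partition $\lambda$ of $m$,
\begin{align}
A_k(\lambda)&\ll\psi(m)\,C_1^j/j!&&\text{if }j\geq3\text{ and }k\geq jm,\label{eq-point}\\
\sum_{jm\leq k<(j+1)m}A_k(\lambda)&\ll m\,\psi(m)\,C_1^j/j!&&\text{if }j\geq0.\label{eq-block}
\end{align}
\end{lemma}

\begin{proof}
We first check that, for any partition $\nu$,
\begin{equation}\label{eq-rim}
\sum_{\nu^-}\psi(|\nu^-|)\ll|\nu|\,\psi(|\nu|),
\end{equation}
where $\nu^-$ runs over the results of removing one rim hook from $\nu$. Rim hooks correspond to cells. Those of length at most $|\nu|/2$ contribute at most $4|\nu|\psi(|\nu|)$. The hook of a cell $(i,j)$ with $i,j\geq2$ is disjoint from the longer hook of $(i-1,j-1)$. So the other cells lie in the first row or the first column, and in each of these the hook lengths are distinct. Now~\eqref{eq-rim} follows from~\eqref{eq-psi}.

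Let $M_j$ be the supremum of $A_k(\nu)/\psi(|\nu|)$ over $k\geq jm$ and $|\nu|\leq m$. If $k\geq3m$, then $\chi_{\nu,k}$ has level $|\nu|$, so $M_3\ll1$ by~\eqref{eq-zeros} and (b). For $j\geq4$ and $k\geq jm$, we condition on the length $c$ of the cycle through $1$, which is uniform in $\{1,\ldots,k\}$. Property (c) and~\eqref{eq-rim} give
\[
A_k(\nu)\leq\frac1k\sum_{c=1}^m\Bigl(A_{k-c}(\nu)+\sum_{|\nu^-|=|\nu|-c}A_{k-c}(\nu^-)\Bigr)\ll\frac mk\,M_{j-1}\,\psi(|\nu|).
\]
Thus $M_j\leq C_1M_{j-1}/j$. This proves~\eqref{eq-point}, and also~\eqref{eq-block} for $j\geq3$.

Finally, letting $n\to+\infty$ in~\eqref{eq-zeros} for the character $\chi_{\lambda,n}$, we get
\begin{equation}\label{eq-limit}
\proba(q_\lambda(Z)\neq0)\ll\psi(m).
\end{equation}
Since $\sum_kA_k(\lambda)=e^{H_m}\proba(q_\lambda(Z)\neq0)$, this proves~\eqref{eq-block} for $j\leq2$.
\end{proof}

\begin{proof}[End of the proof of the upper bounds]
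Let $\chi$ be $\chi_{\lambda,n}$ or $\sgn\cdot\chi_{\lambda,n}$, of level $m=|\lambda|$. For probability measures $\alpha,\beta$ on $\Zz$, we have $\dtv(\alpha,\beta)\leq\sum_{x\neq0}|\alpha(\{x\})-\beta(\{x\})|$, because a set may be replaced by its complement so as to avoid $0$. In particular, if $n<3m$, then~\eqref{eq-main} follows from~\eqref{eq-zeros} and~\eqref{eq-limit}.

Assume that $U=\lfloor n/m\rfloor\geq3$. By (a) and (b), the value $\chi(X_n)$ is $q_\lambda(\rho)$ or $\varepsilon q_\lambda(\rho)$, where $\rho$ lists the short cycle lengths of $X_n$ and $\varepsilon$ is its sign. A given pair $(\rho,\varepsilon)$ has probability
\[
\frac{f(n-|\rho|)+\varepsilon\sgn(\rho)\,g(n-|\rho|)}{2z_\rho}.
\]
The measure $\mu_\chi$ is obtained in the same way from the weights $e^{-H_m}/(2z_\rho)$. Therefore
\[
\dtv(\chi(X_n),\mu_\chi)\leq\sum_{k\geq0}A_k(\lambda)\bigl(|f(n-k)-e^{-H_m}|+|g(n-k)|\bigr).
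\]
We bound the term $k=n$ by~\eqref{eq-point}. If $k\neq n$ and $jm\leq k<(j+1)m$, then $\lfloor(n-k)/m\rfloor\geq U-j-1$. By Lemma~\ref{lm-rough} and~\eqref{eq-block}, the whole sum is
\[
\ll\psi(m)\Bigl(\frac{C_1^U}{U!}+\sum_{j\geq0}\frac{C_1^j}{j!\,(U-j-3)!}\Bigr)\ll\psi(m)\frac{(1+C_1)^U}{(U-3)!}.
\]
Stirling's formula now gives~\eqref{eq-main}.

With $u=n/m$, we have $\psi(m)\leq u^2\psi(n)$ by~\eqref{eq-psi}, and $u^2(C/u)^u$ is bounded. The distance vanishes for the two characters of level $0$ when $n\geq 2$. This proves the upper bound in~\eqref{eq-max}.
\end{proof}

\begin{remark}
No element of $S_n$ has exactly $n-1$ fixed points. For $\lambda=(1)$, the distance is therefore at least $1/(e\,(n-1)!)$. So~\eqref{eq-main} is also optimal at level $1$, up to the value of $C$.
\end{remark}

\section{Isolated subset sums and lower bounds}

The lower bound in~\eqref{eq-efg} does not suffice to show that a character is often non-zero, since different invariant sets may cancel. We adapt the dyadic construction of Ford~\cite{ford} and of~\cite[\S\,4]{efg} so that the invariant set it produces is essentially unique.

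Let $\rho=(c_1,\ldots,c_J)$ be a partition and let $D\subset\Zz$. For $I\subset\{1,\ldots,J\}$, put $\Sigma_I=\sum_{i\in I}c_i$. We call $I$ \emph{$D$-isolated} if no $I'\neq I$ satisfies $\Sigma_{I'}-\Sigma_I\in D$. Let $N_D(\rho)$ be the number of $D$-isolated subsets.

\begin{proposition}\label{pr-isolated}
For all large $r$, uniformly for sets $D$ with at most $4$ elements, we have
\[
\sum_\rho\frac{N_D(\rho)}{z_\rho}\gg r^2\psi(r),
\]
where $\rho$ runs over the partitions with $|\rho|\leq r/10$ and no part equal to $1$.
\end{proposition}

\begin{proof}
For a tuple $(b_1,\ldots,b_J)$ of non-negative integers, put $W_i=b_1+\cdots+b_i-i$. By Lemma~\ref{lm-walk} in the appendix, there is an absolute constant $M$ such that the set $\mathscr B$ of tuples with
\begin{equation}\label{eq-good}
W_J=0,\qquad\sum_{i=1}^J2^{W_i}\leq M,\qquad\sum_{i=1}^Jb_i2^i\leq M2^J
\end{equation}
satisfies $\sum_{b\in\mathscr B}1/(b_1!\cdots b_J!)\gg e^JJ^{-3/2}$. Fix an integer $K\geq0$ with $2^{3-K}M\leq1/2$. Let $J$ be the largest integer with $2^{K+1}M2^J\leq r/10$, so that $2^J\asymp r$.

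Fix $b\in\mathscr B$. We choose $c_1,\ldots,c_J$ independently: the first $b_1$ in the first block, the next $b_2$ in the second, and so on. Here the $i$-th block is $[2^{K+i},2^{K+i+1})$, and an integer $c$ in it has probability $1/(cL_i)$, where the normalizing factor satisfies $L_i\geq\log2$. The resulting partition $\rho$ has $|\rho|\leq r/10$ and no part $1$.

Fix a subset $I$. There are $2^{j-1}$ subsets $I'$ whose symmetric difference with $I$ has largest element $j$. If $c_j$ lies in the $i$-th block, then conditioning on the other variables shows that $\Sigma_{I'}-\Sigma_I\in D$ has probability at most $2^{3-K-i}$. Such indices satisfy $j\leq i+W_i$. So $I$ fails to be isolated with probability at most
\[
\sum_i2^{i+W_i}\,2^{3-K-i}\leq2^{3-K}M\leq\tfrac12.
\]
Hence $\expect N_D(\rho)\geq2^{J-1}$. The partitions with block counts $b$ contribute
\[
\expect N_D(\rho)\prod_i\frac{L_i^{b_i}}{b_i!}\geq\frac{(2\log2)^J}{2\,b_1!\cdots b_J!}
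\]
to the sum. Summing over $b$ gives a total $\gg(2e\log2)^JJ^{-3/2}$. This is $\asymp r^2\psi(r)$, since $2e\log2=2^{2-\delta}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th-zeros}]
For fixed $r$, the probability in question is positive for every $n\geq2r$, and it has a positive limit since $\mu_{(r)}\neq\delta_0$. We may thus assume that $r$ is large. Recall that $\chi^{(n-r,r)}(\sigma)$ is the number of invariant sets of size $r$ minus the number of invariant sets of size $r-1$.

Take $D=\{0,-1,n-2r,n-2r+1\}$. Let $\rho$ be as in Proposition~\ref{pr-isolated}, and let $I$ be $D$-isolated. Put $c=r-\Sigma_I$ and $n'=n-|\rho|-c$, both of which are at least $9r/10$. If $n'\leq r$, let $\tau=(n')$. Otherwise, let $\tau$ be any partition of $n'$ whose parts all exceed $r$. By~\cite[Lemma\,2.3]{efg}, such partitions have total probability at least $1/(2r+2)$ in $S_{n'}$. In both cases, $\sum_\tau1/z_\tau\gg1/r$.

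A permutation of type $\rho\cup(c)\cup\tau$ has an invariant set of size $r$. Suppose that it also has one of size $r-1$. This set contains exactly one cycle not coming from $\rho$. If this is the cycle of length $c$, we get a subset $I'$ with $\Sigma_{I'}-\Sigma_I=-1$. Otherwise $\tau=(n')$, and the complementary set gives a subset $I'$ with $\Sigma_{I'}-\Sigma_I=n-2r+1$. Both cases contradict isolation. So the character is positive on this class.

The cycle type determines $\rho$ and leaves at most two choices for $c$. In turn $c$ determines $\tau$, and also $I$, since $0\in D$. As $z_{\rho\cup(c)\cup\tau}\leq2rz_\rho z_\tau$, these classes have total probability $\gg r^{-2}\sum_\rho N_D(\rho)/z_\rho\gg\psi(r)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th-main}]
We exhibit a character which is almost always even, although $\mu_\chi$ gives mass $\gg\psi(n)$ to the odd integers. Let $m=\lfloor n/2\rfloor$. Take $\lambda=(1^m)$ if $n$ is odd, and $\lambda=(2,1^{m-2})$ if $n$ is even. Then $\chi=\chi_{\lambda,n}$ has level $m$, and its partition is self-conjugate, with diagonal hook lengths $(n)$ or $(n-1,1)$. The character of a self-conjugate partition is even outside the class given by its diagonal hook lengths~\cite[\S\,2.5]{jk}. Hence
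\[
\proba(\chi(X_n)\text{ is odd})\leq\frac1{n-1}=o(\psi(n)).
\]

Let $\mathscr K$ be the set of partitions with all parts in $[2,m]$ and with exactly one subfamily of sum $m$. Apply Proposition~\ref{pr-isolated} with $r=m$ and $D=\{0\}$. The map $(\rho,I)\mapsto\rho\cup(m-\Sigma_I)$ is injective with values in $\mathscr K$, so that
\[
\proba(Z\in\mathscr K)\geq\frac{e^{-H_m}}{m}\sum_\rho\frac{N_D(\rho)}{z_\rho}\gg\psi(m).
\]
Let $\kappa\in\mathscr K$. To evaluate $q_\lambda$, we may add one very long cycle and use (b).

If $\lambda=(1^m)$, then~\eqref{eq-hook} shows that $q_\lambda(\kappa\cup(1))$ is, up to sign, the coefficient of $x^m$ in $\prod_{c\in\kappa}(1-x^c)$. This is $\pm1$, and $\proba(Z=\kappa\cup(1))=\proba(Z=\kappa)$.

If $\lambda=(2,1^{m-2})$, then~\eqref{eq-giambelli} shows that $q_\lambda(\kappa)$ is a value of
\[
\chi^{(a|m-1)}*\chi^{(0|0)}-\chi^{(a|0)}*\chi^{(0|m-1)}
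\]
for some large $a$. The first term vanishes, as there is no fixed point. The second is the sign of the restriction to the unique invariant set of size $m$. So $q_\lambda(\kappa)=\pm1$.

In both cases, $\mu_\lambda$ and $\mu_\lambda^\pm$ give mass $\gg\psi(n)$ to the odd integers. This completes the proof of Theorem~\ref{th-main}.
\end{proof}

\section{An arithmetic consequence and a question}

Let $L/\mathbb{Q}$ be a Galois extension with group $S_n$, and let $\chi$ be an irreducible character of level $r$. By Chebotarev's density theorem and Theorem~\ref{th-zeros}, the $p$-th coefficient $\chi(\mathrm{Frob}_p)$ of the Artin $L$-function of $\chi$ vanishes for all primes $p$ outside a set of density $O(\psi(r))$. This holds uniformly in $n$, $L$ and $\chi$, and is best possible for characters with two rows.

H\"older's inequality also gives $\expect|\chi(X_n)|^s\ll\psi(r)^{1-s/2}$ for $0<s<2$. We do not know the optimal bound for these moments. In particular, we do not know whether $\expect|\chi(X_n)|\ll\psi(r)$.

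\appendix

\section{A ballot estimate}

We prove here the estimate used in Proposition~\ref{pr-isolated}. Results of this kind are well known, and much finer ones are used in~\cite{ford,gs}.

\begin{lemma}\label{lm-walk}
Let $b_1,\ldots,b_J$ be independent Poisson variables with mean $1$, and put $W_i=b_1+\cdots+b_i-i$. There is an absolute constant $M$ such that~\eqref{eq-good} holds with probability $\gg J^{-3/2}$.
\end{lemma}

\begin{proof}
Let $\mathscr E$ be the event that $W_i\leq0$ for all $i$ and $W_J=0$. If $W_J=0$, then the cyclic shift of $(b_i)$ starting just after a maximum of $W$ lies in $\mathscr E$. Hence $\proba(\mathscr E)\geq\proba(W_J=0)/J\gg J^{-3/2}$.

A centered random walk with finite non-zero variance stays at most $x\geq0$ during $i$ steps with probability $O((x+1)/\sqrt{i+1})$, with a constant depending on the step distribution; see~\cite[\S\,5.1]{ll}. This applies to $W$ and to $-W$. We also have $\proba(W_i=y)\ll1/\sqrt{i+1}$ for all $y$. Split the steps into three nearly equal groups. We use the first bound for the first group and for the time reversal of the last, and the second bound for the middle group. For integers $x,y\geq0$, this gives
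\begin{equation}\label{eq-ballot}
\proba(W_j\leq x\text{ for all }j\leq i,\ W_i=x-y)\ll\frac{(x+1)(y+1)}{(i+1)^{3/2}}.
\end{equation}
Conditioning on $W_i=-y$ and applying~\eqref{eq-ballot} before and after time $i$, we obtain
\[
\expect\Bigl(1_{\mathscr E}\sum_i2^{W_i}\Bigr)\ll\sum_{i=1}^J\sum_{y\geq0}\frac{2^{-y}(y+1)^2}{(i+1)^{3/2}(J-i+1)^{3/2}}\ll J^{-3/2}.
\]
The identity $\expect(b_i\varphi(b_i))=\expect\,\varphi(b_i+1)$ and~\eqref{eq-ballot} also give
\[
\expect(1_{\mathscr E}\,b_i)\leq\proba(W_j\leq0\text{ for all }j\leq J,\ W_J=-1)\ll J^{-3/2}.
\]
Conditionally on $\mathscr E$, the variables $\sum_i2^{W_i}$ and $\sum_ib_i2^{i-J}$ therefore have bounded expectations. Markov's inequality concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{at} R. Arratia and S. Tavar\'e, \emph{The cycle structure of random permutations}, Ann. Probab. 20 (1992), 1567--1591.

\bibitem{bs} A. Borichev and M. Sodin, \emph{The Hamburger moment problem and weighted polynomial approximation on discrete subsets of the real line}, J. Anal. Math. 76 (1998), 219--264.

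\bibitem{lie} \emph{Character estimates in compact Lie groups and $L^q$-mixing of word measures}, preprint, arXiv:2612.09211.

\bibitem{deligne} P. Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem{efg} S. Eberhard, K. Ford and B. Green, \emph{Permutations fixing a $k$-set}, Int. Math. Res. Not. (2016), 6713--6731; arXiv:1507.04465.

\bibitem{ford} K. Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. 168 (2008), 367--433.

\bibitem{ffk} A. Forey, J. Fres\'an and E. Kowalski, \emph{Fixed-point statistics from spectral measures on tensor envelope categories}, arXiv:2304.05844.

\bibitem{gs} B. Green and M. Sawhney, \emph{The proportion of permutations fixing a $k$-set}, arXiv:2604.28116.

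\bibitem{guo} J. Guo, \emph{Conditional Gaussian limits and character laws for randomized symmetric-group representations}, arXiv:2611.16154.

\bibitem{jk} G. James and A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem{knop} F. Knop, \emph{Tensor envelopes of regular categories}, Adv. Math. 214 (2007), 571--617.

\bibitem{ll} G. Lawler and V. Limic, \emph{Random walk: a modern introduction}, Cambridge Univ. Press, 2010.

\bibitem{lp} T. \L uczak and L. Pyber, \emph{On random generation of the symmetric group}, Combin. Probab. Comput. 2 (1993), 505--512.

\bibitem{macdonald} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem{miller} A. R. Miller, \emph{The probability that a character value is zero for the symmetric group}, Math. Z. 277 (2014), 1011--1015.

\end{thebibliography}

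\end{document}
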